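\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Theorem \ref{Main}}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{qn}{Question}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}

\title[A direct proof of the Frisch--Shinko theorem]
{A direct proof that quotients by countable normal subgroups are hyperfinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
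  We give a short, self-contained proof of the theorem of Frisch and Shinko
  that the cosets of a countable normal subgroup of a Polish group
  form a hyperfinite equivalence relation.
  In particular,
  we do not use the Gao--Jackson theorem or any other hyperfiniteness theorem.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to prove from first principles
that a quotient $G/\Gamma$ of a Polish group by a countable normal subgroup is hyperfinite.
Such quotients include the positive reals modulo commensurability
and the outer automorphism groups of countable groups.

Hyperfiniteness of an orbit equivalence relation
is usually deduced from the geometry of the acting group.
It holds for all Borel actions of $\Z$ \cite{Wei84, SS88},
of finitely generated groups of polynomial growth \cite{JKL02},
and of countable abelian groups \cite{GJ15}.
The last of these results, due to Gao and Jackson, is much the hardest,
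because it is not known whether hyperfiniteness passes to increasing unions.
Its original proof takes some seventy pages.
Conley, Jackson, Marks, Seward and Tucker-Drob later derived it in a few pages
from their theory of Borel asymptotic dimension \cite[7.3]{CJMST23},
and Greb\'ik, Marks, Rozho\v n and Shinko
have extended that approach to slowly growing dimension \cite{GMRS26}.

Frisch and Shinko \cite{FS23} discovered that for a normal subgroup acting by translation,
no geometric assumption is needed:
\begin{thm}[Frisch--Shinko]\label{Main}
  If $\Gamma$ is a countable normal subgroup of a Polish group $G$,
  then $G/\Gamma$ is hyperfinite.
\end{thm}
They find an abelian subgroup $A\le\Gamma$
and show that the action of $\Gamma$ on the coset space $G/\bar A$ is hypersmooth.
By theorems of Dougherty--Jackson--Kechris and Slaman--Steel--Weiss,
its orbits are those of an action of $\Z$.
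They lift this to an action of $\Z\times(\bar A\cap\Gamma)$ on $G$,
and then apply the Gao--Jackson theorem.
The shortest complete proof we know of in the literature is this one,
with \cite{CJMST23} supplying the last step.

The proof below uses none of these theorems,
and no coset space topology, auxiliary action or dimension theory.
It relies only on the Baire category theorem
and the basic closure properties of Borel sets.
We bring two points of a coset together by alternating two kinds of maps.
The first kind deletes the middle factor of a coset decomposition $g = tsu$.
The second sends a point to the least marker whose box contains it.
A marker enlarges its box whenever it sees a disagreement nearby,
so it can be responsible for splitting a given small set only once.
This observation (Lemma \ref{Count}) takes the place of the Gao--Jackson theorem.

\subsection*{Sources of the ideas}
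The use of open centralizers, the group $A$,
and the computation behind \eqref{Sandwich} below are due to Frisch and Shinko.
Lemma \ref{Criterion} is a form of \cite[5.1]{DJK94},
and Lemma \ref{Markers} and the packing bound \eqref{Packing} are standard
(see \cite{KST99, JKL02}).
Working down from large scales to small ones,
so as to keep the boundaries of different stages apart,
is the method of Gao and Jackson.
Our marker argument is a pared-down version of it,
and its closest predecessor known to us is \cite[7.3]{CJMST23},
where the room left at each scale is likewise dictated by the dimension at the next;
see also \cite[Theorem C]{GMRS26}.
Partitioning by balls of varying radii is known as ball carving
(see \cite{BY25, GMRS26}).
What we add are the deletion maps,
the counting rule for the radii,
and the interleaving of the two constructions.

\section{Preliminaries and examples}
\subsection{Descriptive set theory}
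An equivalence relation on a Polish space is \textbf{hyperfinite}
if it is the union of an increasing sequence of Borel equivalence relations with finite classes.
Every Polish space carries a Borel linear order:
a countable basis gives a Borel injection into $2^\N$,
which is ordered lexicographically.

\subsection{Countable subgroups of Polish groups}
Throughout, $G$ is a Polish group and $\Gamma\le G$ is countable.
We write $G/\Gamma$ for the \textbf{coset equivalence relation}
$\{(g,h) : g\Gamma = h\Gamma\}$.
A set $B\subset G$ is \textbf{symmetric} if $1\in B = B^{-1}$,
and $B^j$ is the set of products of $j$ elements of $B$,
with $B^0 = \{1\}$.

\begin{eg}\label{Examples}
  Two cases are worth keeping in mind.
  \begin{enumerate}
    \item In $\R^+/\Q^+$, the subgroup is free abelian of infinite rank.
      So any proof of Theorem \ref{Main} must deal with
      the kind of increasing union treated in \cite{GJ15}.
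    \item For a countable group $\Delta$,
      pointwise convergence makes $\Aut(\Delta)$ a Polish group,
      in which $\Inn(\Delta)$ is countable and normal.
      The quotient is $\Out(\Delta)$.
      Here the subgroup need not be amenable.
  \end{enumerate}
\end{eg}

We need two standard facts, and we include their proofs.

\begin{lem}\label{Criterion}
  Let $f_1,f_2,\ldots:G\to G$ be Borel maps with $f_n(g)\in g\Gamma$.
  Suppose that whenever $g\Gamma = h\Gamma$,
  we have $f_n(g) = f_n(h)$ for all large $n$.
  Then $G/\Gamma$ is hyperfinite.
\end{lem}

\begin{proof}
  Write $\Gamma$ as an increasing union of finite symmetric sets $F_N$,
  and put $f_0 := \id$.
  Let $\varphi_N(g) := f_\ell(g)$,
  where $\ell\le N$ is largest such that $f_{i+1}(g)\in f_i(g)F_N$ for all $i<\ell$.
  Then $\varphi_N$ is Borel,
  and it is finite-to-one since $\varphi_N(g)\in g(F_N)^N$.
  For fixed $g$, the index $\ell$ tends to infinity with $N$,
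  so $g\Gamma = h\Gamma$ implies $\varphi_N(g) = \varphi_N(h)$ for all large $N$.
  Hence $G/\Gamma$ is the increasing union over $m$ of the finite Borel equivalence relations
  $\{(g,h) : \varphi_N(g) = \varphi_N(h)\text{ for all }N\ge m\}$.
\end{proof}

\begin{lem}\label{Markers}
  For every finite symmetric $B\subset G$,
  there is a Borel set $M\subset G$ such that
  the sets $zB$ for $z\in M$ are pairwise disjoint and $MB^2 = G$.
\end{lem}

\begin{proof}
  Cover $G$ by open sets $V_1,V_2,\ldots$ with $V_i^{-1}V_i\cap B^2 = \{1\}$.
  Take $M := \bigcup_i W_i$,
  where $W_i := V_i\setminus\bigcup_{j<i}W_jB^2$.
\end{proof}

\section{Proofs}
We first move any two points of a $\Gamma$-coset into a common coset of an abelian group.

\begin{prop}\label{Delete}
  Suppose that $\Gamma$ is normal in $G$.
  There are an abelian subgroup $A\le\Gamma$ and Borel maps $\pi_1,\pi_2,\ldots:G\to G$
  such that, writing $P_k := \pi_k\circ\cdots\circ\pi_1$,
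  \begin{enumerate}
    \item[(a)] $\pi_k(g)\in g\Gamma$ and $\pi_k(ga) = \pi_k(g)a$
      for all $g\in G$ and $a\in A$;
    \item[(b)] if $g\Gamma = h\Gamma$,
      then there is $a\in A$ such that $P_k(h) = P_k(g)a$ for all large $k$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_k$,
  and let $C_k$ be the centralizer of $\Gamma_k$ in $G$.
  A finite tuple generating $\Gamma_k$ has only countably many conjugates,
  so the closed subgroup $C_k$ has countable index,
  and is therefore open by the Baire category theorem.
  Let $A$ be generated by all the groups $Z_k := \Gamma_k\cap C_k$.
  It is abelian,
  because for $j\le k$ we have $Z_j\subset\Gamma_k$ and $Z_k\subset C_k$.

  Fix $k$.
  Since $C_k$ centralizes $\Gamma_k$,
  both $H := \Gamma_kC_k$ and $U := (A\cap\Gamma_k)C_k$ are open subgroups of $G$,
  and $\Gamma_k$ is normal in $H$.
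  Each $Z_j$ lies in $A\cap\Gamma_k$ or in $C_k$,
  and $U\cap\Gamma_k = (A\cap\Gamma_k)Z_k$.
  Hence
  \begin{equation}\label{Sandwich}
    U\cap\Gamma_k\subset A\subset U.
  \end{equation}
  Choose sets of representatives $T$ for the left cosets of $H$ in $G$,
  and $S\subset\Gamma_k$ for the left cosets of $U$ in $H$.
  Every element of $G$ is uniquely a product $tsu$ with $t\in T$, $s\in S$ and $u\in U$.
  Define
  \[
    \pi_k(tsu) := tu.
  \]
  This map commutes with right multiplication by the open subgroup $U\supset A$,
  so it is continuous.
  It preserves each left coset of $\Gamma_k$,
  since $u^{-1}su\in\Gamma_k$.
  This gives (a).

  If $x\Gamma_k = y\Gamma_k$,
  then $x$ and $y$ have the same factor $t$,
  so $\pi_k(x)^{-1}\pi_k(y)\in U\cap\Gamma_k\subset A$.
  Now if $g\Gamma = h\Gamma$,
  choose $k$ with $g\Gamma_k = h\Gamma_k$.
  This coset is preserved by $\pi_1,\ldots,\pi_{k-1}$,
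  so $P_k(h) = P_k(g)a$ for some $a\in A$.
  By (a), the same $a$ works for every larger $k$.
\end{proof}

It remains to remove the discrepancy $a$.

\begin{mainthm}
  If $\Gamma$ is a countable normal subgroup of a Polish group $G$,
  then $G/\Gamma$ is hyperfinite.
\end{mainthm}

\begin{proof}
  Fix a Borel linear order on $G$,
  take $A$, $\pi_k$ and $P_k$ from Proposition \ref{Delete},
  and list $A$ as $a_1,a_2,\ldots$, allowing repetitions.
  Put $L_k := 5^{k+1}$, $r_1 := 1$ and $r_{k+1} := 8L_kr_k$,
  and define a small box and a big box at each scale $k\ge1$:
  \[
    Q_k := \{a_1^{e_1}\cdots a_k^{e_k} : |e_1|,\ldots,|e_k|\le r_k\},
    \qquad
    B_k := Q_k^{L_k}.
  \]
  These sets are finite and symmetric,
  and the $Q_k$ increase to $A$.
  Since $A$ is abelian,
  we have $B_k^8\subset Q_{k+1}$,
  and $B_k^4$ is covered by $4^k$ translates of $B_k$
  (cut the range of each exponent into four).
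  Let $M_k$ be the set of \textbf{markers} given by Lemma \ref{Markers} for $B_k$.
  A left translate of $B_k$ contains at most one marker, so
  \begin{equation}\label{Packing}
    |M_k\cap yB_k^4|\le 4^k\qquad\text{for all }y\in G.
  \end{equation}

  We define maps $f_{k,n}:G\to G$ for $n\ge1$ and $1\le k\le n+1$,
  by recursion on $n$ and, for each $n$, by downward recursion on $k$.
  Start with $f_{n+1,n} := \id$.
  For $k\le n$,
  give each $z\in M_k$ a counter and a region:
  \begin{align*}
    c_{k,n}(z) &:=
      \bigl|\{m : k\le m<n\text{ and $f_{k+1,m}$ is not constant on $zQ_{k+1}$}\}\bigr|,\\
    R_{k,n}(z) &:= zB_k^2\,Q_k^{2c_{k,n}(z)}.
  \end{align*}
  Let $\sigma_{k,n}(x)$ be the least $z\in M_k$ with $x\in R_{k,n}(z)$.
  Such $z$ exist because $M_kB_k^2 = G$,
  and they all lie in the finite set $xB_k^2Q_k^{2n}$.
  Finally, put
  \[
    f_{k,n} := f_{k+1,n}\circ\sigma_{k,n}\circ\pi_k.
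  \]
  These maps preserve each coset of $\Gamma$.
  They are Borel,
  since each definition inspects only finitely many fixed right translates of its argument.

  \begin{lem}\label{Count}
    For every $k\ge1$, the following hold.
    \begin{enumerate}
      \item[(i)] $\sigma_{k,n}(yQ_k)\subset yB_k^4$ for all $y\in G$ and $n\ge k$.
      \item[(ii)] For each $x\in G$,
        there are at most $4^k$ indices $n\ge k$
        such that $f_{k,n}$ is not constant on $xQ_k$.
    \end{enumerate}
  \end{lem}

  \begin{proof}
    It suffices to fix $N$ and prove both statements for indices $n\le N$.
    They are then vacuous for $k>N$,
    and we use downward induction on $k$.

    By (ii) for $k+1$,
    every counter satisfies $c_{k,n}(z)\le 4^{k+1}+1<L_k$,
    where the extra $1$ accounts for $m = k$.
    So if $R_{k,n}(z)$ meets $yQ_k$,
    then $z\in yQ_kB_k^2Q_k^{2L_k-2}\subset yB_k^4$.
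    This proves (i).

    For (ii), let $y := \pi_k(x)$,
    so that $\pi_k(xQ_k) = yQ_k$ by (a).
    Suppose that $f_{k,n}$ is not constant on $xQ_k$.
    Then $f_{k+1,n}$ is not constant on the set $\sigma_{k,n}(yQ_k)$.
    Let $z_n$ be the least element of this set.
    The region $R_{k,n}(z_n)$ meets $yQ_k$ but does not contain it,
    as otherwise $\sigma_{k,n}$ would be constant on $yQ_k$.
    By (i), we have $z_n\in yB_k^4$ and
    \[
      \sigma_{k,n}(yQ_k)\subset yB_k^4\subset z_nB_k^8\subset z_nQ_{k+1}.
    \]
    Thus $f_{k+1,n}$ is not constant on $z_nQ_{k+1}$,
    and the counter of $z_n$ goes up.
    So for all $n'>n$,
    \[
      R_{k,n'}(z_n)\supset R_{k,n}(z_n)\,Q_k^2\supset yQ_k,
    \]
    which means that $z_n$ cannot occur again as $z_{n'}$.
    Hence $n\mapsto z_n$ injects the indices counted in (ii) into $M_k\cap yB_k^4$,
    and \eqref{Packing} gives the bound.
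  \end{proof}

  We finish by checking that the maps $f_{1,n}$ satisfy Lemma \ref{Criterion}.
  By (a) and (i),
  the map $\sigma_{k,n}\circ\pi_k$ sends any $xQ_k$
  into $\pi_k(x)B_k^4\subset\pi_k(x)Q_{k+1}$.
  Induction on $k$ therefore gives
  \begin{equation}\label{Track}
    f_{1,n}(g)\in f_{k+1,n}\bigl(P_k(g)B_k^4\bigr)
    \qquad\text{for all $g\in G$ and $1\le k\le n$.}
  \end{equation}
  Let $g\Gamma = h\Gamma$.
  By (b), we can fix $k$ so large that $P_k(h)\in P_k(g)Q_k$.
  Then $P_k(g)B_k^4$ and $P_k(h)B_k^4$ both lie in $P_k(g)Q_{k+1}$.
  By (ii), the map $f_{k+1,n}$ is constant on this set for all large $n$,
  and for these $n$, \eqref{Track} gives $f_{1,n}(g) = f_{1,n}(h)$.
\end{proof}

The two corollaries that Frisch and Shinko draw from the theorem come with no further work.

\begin{cor}
  If $\Gamma$ is a countable subgroup of a Polish group $G$,
  and no element of $\Gamma$ has uncountably many conjugates in $G$,
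  then $G/\Gamma$ is hyperfinite.
\end{cor}

\begin{proof}
  Normality was used only to know that
  finite tuples from $\Gamma$ have countably many conjugates.
\end{proof}

\begin{cor}
  $\Out(\Delta)$ is hyperfinite for every countable group $\Delta$.
\end{cor}

\begin{proof}
  Apply Theorem \ref{Main} to Example \ref{Examples}(2).
\end{proof}

With every $\pi_k$ equal to the identity,
the argument also applies to an arbitrary Borel action of a countable abelian group,
and so reproves the Gao--Jackson theorem.
The only change is to replace Lemma \ref{Markers} by the fact that
every locally finite Borel graph has a Borel maximal independent set \cite{KST99}.

For a general countable subgroup,
neither open centralizers nor the packing bound \eqref{Packing} are available.
So the method does not settle the following special case
of Weiss's question \cite{Wei84}.

\begin{qn}
  Is $G/\Gamma$ hyperfinite
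  whenever $\Gamma$ is a countable amenable subgroup of a Polish group $G$?
\end{qn}

\end{document}
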